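\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\eps}{\epsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Complete second-harmonic conversion in vortex-induced waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the waveguide induced by an optical vortex soliton can
convert a weak pump entirely into its second harmonic. For every
sufficiently small power there are an input profile and a phase mismatch
for which the fundamental field decays exponentially to zero. The result
holds in the full $(2+1)$-dimensional model, including diffraction,
radiation and deformation of the vortex. At a distance where no
vortex-free beam of the same power can exceed $10\%$ conversion, the
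unconverted fraction is already exponentially small.
\end{abstract}

\maketitle

A vortex soliton in a defocusing Kerr medium has a dark core of raised
refractive index, which can trap a second beam~\cite{SL,Carlsson}.
Light-induced waveguides are useful for second-harmonic generation (SHG),
because they keep the pump narrow over many diffraction lengths. This has
been demonstrated with photorefractive solitons~\cite{Lan}.

Salgueiro, Carlsson, Ostrovskaya and Kivshar~\cite{SCOK} proposed using a
vortex for this purpose. Their simulations showed nearly full conversion
for selected inputs, at least an order of magnitude more than without the
vortex. They did not determine the highest possible efficiency, or the
input and the mismatch that attain it.

For plane waves, complete conversion is described by the tanh--sech
solution of Armstrong \emph{et al.}~\cite{ABDP}, and it can also be
approached by autoresonance in a graded medium~\cite{Yaakobi}. These
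results concern ordinary differential equations. They apply to a waveguide
only after higher modes and radiation have been discarded. With
diffraction retained, stationary states of quadratic media have been
studied in detail, also in traps and with
vorticity~\cite{CO,GM,AE,Medina}. In a homogeneous medium, solutions with a
prescribed asymptotic exchange of power have been
constructed~\cite{OU,MU}. They are specified at infinite distance, and the
second harmonic (SH) is not required to vanish at the input. To our
knowledge, no localized diffracting beam has been shown to start as a pure
fundamental and end as a pure SH.

In this Letter we prove that such beams exist in the model of
Ref.~\cite{SCOK}, at every sufficiently small power $P$. We locate the
required mismatch and obtain the conversion law at all distances. We also
bound the efficiency of every vortex-free beam, which shows that the gain
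due to the vortex grows at least like $P^{-1/2}$. No numerical computation
is used.

The envelopes $u$, $w$ and $v$ of the vortex beam, the fundamental and the
SH obey~\cite{SCOK}
\begin{equation}\label{model}
\begin{aligned}
 iu_z+\Delta u-(|u|^2+\sigma|w|^2+\rho|v|^2)u&=0,\\
 iw_z+\Delta w+w^*v-\sigma|u|^2w&=0,\\
 2iv_z+\Delta v-\beta v+\tfrac12w^2-\rho|u|^2v&=0.
\end{aligned}
\end{equation}
Here $\Delta$ is the Laplacian in the transverse plane, with polar
coordinates $(r,\phi)$, $\beta$ is the mismatch, and $\sigma,\rho>0$. The
values used in Ref.~\cite{SCOK} are $\sigma=2$ and $\rho=8$. We write
$\langle g,k\rangle=\int g^*k$, with integration over the plane, and denote
the $L^2$ and $H^1$ norms by $\|\cdot\|$ and $\|\cdot\|_1$. The conserved
power and the conversion efficiency are
\[
 P=\|w\|^2+4\|v\|^2,\qquad \eta(z)=4\|v(z)\|^2/P .
\]

We begin with the stationary waveguide. The vortex is $u=e^{-iz}V$ with
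$V=f(r)e^{i\phi}$, where $\Delta f-f/r^2+(1-f^2)f=0$. The profile increases
from $0$ to $1$, the ratio $f/r$ is smooth, even and positive, and
$\partial_r^j(1-f^2)=O(r^{-2-j})$ at infinity~\cite{HH,CGP}. We shall often
use the operator $\D=(rf^2)^{-1}\partial_r\,rf^2\partial_r$.

The guided modes are eigenfunctions of $H_1=-\Delta+\sigma f^2$ and
$H_2=-\Delta+\rho f^2$, which we always restrict to radial functions. An
attractive well in two dimensions has a bound state. Hence $H_j$ has a
simple isolated lowest eigenvalue $E_j$, with a positive, exponentially
decaying eigenfunction $\psi_j$ normalized by $\|\psi_j\|=1$. Set
\[
 A_j=H_j-E_j,\qquad \kappa=\int\psi_1^2\psi_2>0,\qquad \beta_0=4E_1-E_2 .
\]
The two lowest modes are phase matched at $\beta=\beta_0$. We require that
higher modes are not matched at the same time:
\begin{equation}\label{NR}
 A_1\ \text{and}\ \tfrac12A_2\ \text{have no common positive eigenvalue.}
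\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{For $\sigma=2$ and $\rho=8$,
condition (\ref{NR}) holds, and $\beta_0>0.4$.}\medskip

\emph{Proof.} Let $f_-=r\sqrt{r^2+11}/(r^2+6)$ and
$f_+=r\sqrt{r^2+10}/(r^2+5)$. Their residuals
$Q_\pm=\Delta f_\pm/f_\pm-r^{-2}+1-f_\pm^2$ are
\[
 Q_-=\frac{22r^4+229r^2+132}{(r^2+11)^2(r^2+6)^2}>0,\qquad
 Q_+=-\frac{r^6+5r^4+25r^2+500}{(r^2+10)^2(r^2+5)^2}<0 .
\]
The ratios $k_\pm=f_\pm/f$ are smooth and even, tend to $1$, and satisfy
$\D k_\pm/k_\pm=Q_\pm+f^2(k_\pm^2-1)$. Thus $k_-$ has no maximum above $1$
and $k_+$ has no minimum below $1$. With $x=1/(r^2+6)\le1/6$, this gives
\[
 1-x-30x^2=f_-^2\le f^2\le f_+^2\le 2r^2/5 .
\]
Comparison with the harmonic oscillator yields $E_2\le8/\sqrt5<3.6$.

Next take $g_1=x^{3/2}$ and $g_2=(r^2-1)x^{7/2}$. Differentiation gives
\[
 -\frac{\Delta g_1}{g_1}+2f_-^2=1+(1-5x)(1-6x)\ge1,\qquad
 -\frac{\Delta g_2}{g_2}+8f_-^2=8-33x+138x^2>6 .
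\]
Barta's inequality $\int|\nabla k|^2\ge\int(-\Delta g/g)|k|^2$ holds when
$k$ vanishes on the zero set of $g$. With $g_1$ it gives $E_1\ge1$, so
$\beta_0>0.4$. With $g_2$ it gives $\langle k,H_2k\rangle\ge6\|k\|^2$
whenever $k(1)=0$. This is a single linear constraint, so the spectrum of
$H_2$ other than $E_2$ lies in $[6,\infty)$. The positive eigenvalues of
$A_2/2$ therefore exceed $1.2$. Finally, $H_1$ has no eigenvalue above $2$,
because $1-f^2$ is integrable in $r$ and the radial solutions at such
energies oscillate with amplitude $r^{-1/2}$. So the eigenvalues of $A_1$
are at most $1$.\eop

We now turn to SHG from an undistorted vortex, with no SH at the input.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (\ref{NR}), for example
$\sigma=2$ and $\rho=8$. There are $P_0,C>0$ with the following property.
For every $P\in(0,P_0)$ there exist a mismatch $\beta$ and a radial pump
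$w_0$ with
\[
 \|w_0\|^2=P,\qquad \|w_0-\sqrt P\,\psi_1\|_1\le CP,\qquad
 |\beta-\beta_0|\le CP,
\]
such that the solution of Eqs.~(\ref{model}) with input
$(u,w,v)=(V,w_0,0)$ satisfies, for all $z\ge0$,
\begin{equation}\label{law}
 1-\eta(z)=e^{\delta(z)}\sech^2(\gamma z),\qquad
 \gamma=\tfrac12\kappa\sqrt P,\qquad |\delta(z)|\le CP(1+z).
\end{equation}
In particular $1-\eta(z)\le5e^{-\gamma z}$, so the conversion is complete.
For all $z\ge0$, the vortex distortion $|u|^2-f^2$ and the part of $v$
orthogonal to $\psi_2$ have $H^1$ norms at most $CP$.}\medskip

The error in Eq.~(\ref{law}) is multiplicative, so it leaves no residual
fundamental. To achieve this, the pump must cancel all the fundamental
light that would be scattered out of the mode $\psi_1$. We find such a pump
by propagating a trial input forward, propagating the fundamental backward
through the resulting fields, and matching the two, in the spirit of the
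Lyapunov--Perron method. The difficulty is that the correction to the pump
itself excites the vortex and the higher SH modes. These scatter back with
a strength that is formally of the same order as the correction. The next
lemma will show that this feedback averages out. Let $\Pi$ be the
orthogonal projection onto $\psi_1^\perp$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\tau_j\to\infty$, and let
$g_j(z)$, $0\le z\le\tau_j$, be radial functions uniformly bounded in
$H^1$. Suppose that $\tau_j^{-1}\int_0^{\tau_j}e^{i\lambda z}g_j\,dz\to0$
weakly for every positive eigenvalue $\lambda$ of $A_1$. Then, for
$\psi=\psi_1$ or $\psi_2$,}
\[
 \Phi_j=\frac1{\tau_j}\int_0^{\tau_j}e^{izA_1}\Pi(\psi g_j)\,dz\to0
 \quad\text{in }H^1 .
\]

\emph{Proof.} Let $\mathcal X$ be the space of radial $H^1$ functions
orthogonal to $\psi_1$, with the equivalent norm
$\langle k,A_1k\rangle^{1/2}$. The evolution $k(z)=e^{-izA_1}k$ is unitary
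on $\mathcal X$. The free Schr\"odinger group maps $H^1$ into
$L^2([0,1];H^{3/2}_{\rm loc})$~\cite{CS}, and by Duhamel's formula so does
$e^{-izA_1}$. Also, $k_z$ is bounded in $H^{-1}$. By the Aubin--Lions lemma
and the decay of $\psi$, the map
\[
 \mathcal C:\ k\mapsto(\psi+|\nabla\psi|)\,\bigl(k(z),\nabla k(z)\bigr)
\]
is compact from $\mathcal X$ to $L^2([0,1]\times\mathbb R^2)$. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{rage}
 |\langle k,A_1\Phi_j\rangle|^2
 =\Bigl|\frac1{\tau_j}\int_0^{\tau_j}
   \langle k(z),A_1(\psi g_j)\rangle\,dz\Bigr|^2
 \le\frac C{\tau_j}\int_{-1}^{\tau_j}\|\mathcal Ck(z)\|^2dz .
\end{equation}
Split a unit vector $k$ into its continuous-spectrum part, its component on
the first $m$ eigenfunctions, and its component on the remaining ones. For
the first part, the RAGE theorem (Theorem~5.8 of Ref.~\cite{CFKS}) states
that the last average in (\ref{rage}) tends to zero uniformly on the unit
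ball, since $\mathcal C$ is compact. The second part contributes a quantity
that tends to zero by hypothesis. The third lies in an invariant subspace
on which the norm of $\mathcal C$ tends to zero as $m\to\infty$, again by
compactness. Let $j\to\infty$ and then $m\to\infty$.\eop

\emph{Proof of Theorem 1.} Put $\eps=\sqrt P$, $\beta=\beta_0+2\gamma d$,
and
\[
 u=e^{-iz}U,\quad w=\eps e^{-iE_1z}W,\quad
 v=\tfrac{i\eps}2e^{-2iE_1z}S,\quad
 n=|U|^2-f^2,\quad N=\sigma|W|^2+\tfrac\rho4|S|^2 .
\]
Equations (\ref{model}) become
\begin{equation}\label{sys}
\begin{aligned}
 iU_z&=-\Delta U-(1-f^2-n-\eps^2N)U,\\
 iW_z&=(A_1+\sigma n)W-\tfrac{i\eps}2SW^*,\\
 2iS_z&=(A_2+2\gamma d+\rho n)S+i\eps W^2 .
\end{aligned}
\end{equation}
Let $K$ be a large number, $\nu=K\eps$ and $d_0=K^2\eps$. The trial inputs
are
\[
 U(0)=V,\qquad W(0)=\frac{\psi_1+q}{\|\psi_1+q\|},\qquad S(0)=0 ,
\]
where $(q,d)$ ranges over
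$\mathcal B=\{q\in\mathcal X:\|q\|_1\le\nu\}\times[-d_0,d_0]$. Until the
last step, constants depend only on $\sigma$ and $\rho$. The symbol $o(1)$
refers to the limit $K\to\infty$, $K^2\eps\to0$, uniformly in all other
parameters.

\smallskip
(i) \emph{Energy bounds.} In the unknowns $\xi=U-V$, $W$ and $S$, the
nonlinearity is a polynomial with smooth bounded coefficients. The standard
$H^1$ theory~\cite{Caz} gives a local solution, unique in $L^\infty_zH^1$
and belonging to $C_zH^1\cap L^4_zW^{1,4}$. The functions $h=U/V$, $W$ and
$S$ remain radial. The solution conserves $\|W\|^2+\|S\|^2=1$ and
\begin{equation}\label{energy}
 \frac G{\eps^2}+\langle W,A_1W\rangle+\frac14\langle S,A_2S\rangle
 +\frac{\gamma d}2\|S\|^2+\int nN+\frac\eps2\im\int SW^{*2},
\end{equation}
whose initial value is $O(\nu^2)$. Here
\[
 G=\int\Bigl(|\nabla\xi|^2-(1-f^2)|\xi|^2+\tfrac12n^2\Bigr)
  =\int\Bigl(f^2|h_r|^2+\tfrac12n^2\Bigr)
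\]
is the renormalized vortex energy (cf.\ Ref.~\cite{GPS}). The second form
is the Lassoued--Mironescu splitting~\cite{LM}. It follows from the
equation for $f$ by integration by parts.

We have $n\ge-1$, and $|\int SW^{*2}|\le C\|W\|_1$ by the
Gagliardo--Nirenberg inequality. Hence (\ref{energy}) bounds $G/\eps^2$,
$\|W\|_1$ and $\|S\|_1$ by a constant. Since
$\partial_z\|\xi\|\le\|n+\eps^2N\|$ and $\|\nabla\xi\|^2\le G+\|\xi\|^2$,
the solution is global.

Let $\zeta=|U|-f$. Replacing $h$ by $|h|$ gives
$G\ge\int[\zeta_r^2+(r^{-2}-1+f^2)\zeta^2]$. For $r\le1/2$ the coefficient
of $\zeta^2$ is at least $1+r^{-2}/2$. For $r>1/2$ we use $f|\zeta|\le|n|$
and $\|n\|^2\le2G$. It follows that
$\|\zeta\|_1+\|\zeta/r\|\le C\sqrt G$. Since
$\sup\zeta^2\le C\|\zeta_r\|\,\|\zeta/r\|$ and $n=\zeta(2f+\zeta)$,
\begin{equation}\label{nbound}
 \|n\|_1+\sup|\zeta|\le C\sqrt G .
\end{equation}

Write $W=a\psi_1+p$ and $S=b\psi_2+s$, with $p\perp\psi_1$ and
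$s\perp\psi_2$, and let $M=\|p\|_1+\|s\|_1+\sqrt G/\eps$. Because $E_1$ and
$E_2$ are isolated, the first three terms of (\ref{energy}) add up to at
least $M^2/C$. Moreover $|\int nN|\le C\eps M$,
$\int SW^{*2}=\kappa ba^{*2}+O(M)$ and $\eps d_0=\nu^2$. Thus
\begin{equation}\label{M}
 M^2\le C(\nu^2+\eps|J|),\qquad J=\im(ba^{*2}).
\end{equation}
In particular $M=o(1)$ for all $z$. Let a dot denote differentiation in
$t=\gamma z$. Projecting Eqs.~(\ref{sys}) on the lowest modes gives
\begin{equation}\label{ode}
 \dot a=-ba^*+O(M),\qquad \dot b=a^2-idb+O(M),\qquad
 a(0)=1+O(\nu^2),\quad b(0)=0 .
\end{equation}
By Gronwall's inequality, $(a,b)=(\sech t,\tanh t)+o(1)$ on any fixed
interval of $t$.

\smallskip
(ii) \emph{Forward propagation.} A trial input may convert back, so we stop
it at a distance that depends continuously on the input. Fix $T\ge3$ and a
continuous function $\chi$ with values in $[0,1]$, equal to $1$ on
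$[0,3/2]$ and to $0$ on $[2,\infty)$. Define
\[
 m(t)=\max_{0\le t'\le t}e^{t'/2}|a(t')|,\qquad
 \ell=\int_0^T\chi(m(t))\,dt .
\]
Since $e^{t/2}\sech t<1.15$, we have $m(3)<1.2$ and $\ell\ge3$. The
integrand vanishes once $m$ reaches $2$, so
\begin{equation}\label{adecay}
 |a(t)|\le2e^{-t/2}\quad\text{on }[0,\ell].
\end{equation}
Equations (\ref{ode}) imply
\begin{equation}\label{J}
 \dot J=-d\re(ba^{*2})+O(M|a|),\qquad
 \partial_t|a|^2=-2\re(ba^{*2})+O(M|a|).
\end{equation}
By (\ref{adecay}), $|J|\le C(d_0+\sup_{[0,\ell]}M)$ on $[0,\ell]$.
Inserting this in (\ref{M}) and using (\ref{nbound}), we obtain
\begin{equation}\label{small}
 M\le C\nu,\qquad \|n\|_1\le C\eps\nu,\qquad
 |a|^2+|b|^2=1+O(\nu^2)\quad\text{on }[0,\ell].
\end{equation}
Integrating (\ref{J}) now gives $J=-\frac d2|b|^2+O(\nu)$.

On $[2,\ell]$ we have $|a|\le2/e$ and hence $|b|\ge2/3$. There
$\partial_t\arg b=-J/|b|^2-d+O(\nu)=-d/2+O(\nu)$. On $[0,2]$, the pair
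$(a,b)$ is within $O(\nu)$ of the solution $(a_d,b_d)$ of Eqs.~(\ref{ode})
without error terms. On this interval $\re\dot b_d>0$, so $b_d\ne0$ for
$t>0$, and the same calculation gives $b_d=|b_d|e^{-idt/2}$. Define
$\Theta=\arg b$ on $[2,\ell]$, starting from the principal value, and
extend it linearly to $\Theta(0)=0$. Then
\begin{equation}\label{Theta}
 b=|b|e^{i\Theta}+O(\nu),\qquad \dot\Theta=-d/2+O(\nu)
 \quad\text{on }[0,\ell].
\end{equation}

\smallskip
(iii) \emph{Backward propagation.} Keep $n$ and $S$ from the trial
solution, and solve the real-linear problem
\begin{equation}\label{Y}
 iY_z=A_1Y+F,\qquad F=\sigma nY-\tfrac{i\eps}2SY^*,\qquad
 Y|_{t=\ell}=e^{i\Theta(\ell)/2}\psi_1 .
\end{equation}
On a $z$-interval of length at most $1$ containing $z_0$, the Strichartz
and Sobolev inequalities~\cite{Caz} give
\begin{equation}\label{str}
 \|k\|_{L^\infty_zH^1\cap L^4_zW^{1,4}}
 \le C\bigl(\|k(z_0)\|_1+\|ik_z-A_1k\|_{L^1_zH^1}\bigr),\qquad
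 \|gk\|_1\le C\|g\|_1\|k\|_{W^{1,4}} .
\end{equation}
So (\ref{Y}) has a unique solution in this class, and $Y(z)\ne0$ for all
$z$. Write $Y=y\psi_1+R$ with $R\perp\psi_1$. We claim that
\begin{equation}\label{cone}
 \|R\|_1\le\nu|y|\quad\text{on }[0,\ell].
\end{equation}
At $t=\ell$ we have $R=0$. By continuity, it suffices to assume
(\ref{cone}) on some interval $[t_1,\ell]$ and to improve it there to
$\|R\|_1=o(1)\nu|y|$.

On that interval $y\ne0$ and $\dot y=-by^*+O(\nu|y|)$. Put
$\theta=2\arg y-\Theta$, with $\theta(\ell)=0$. By (\ref{Theta}),
\begin{equation}\label{polar}
 \partial_t\ln|y|=-|b|\cos\theta+O(\nu),\qquad
 \dot\theta=2|b|\sin\theta+d/2+O(\nu).
\end{equation}
The second equation is equivalent to
\begin{equation}\label{theta}
 \theta(t)=-\int_t^\ell\Bigl[\frac d2+O(\nu)\Bigr]
 \exp\Bigl(-\int_t^{t'}2|b|\frac{\sin\theta}{\theta}\,dt''\Bigr)dt' .
\end{equation}
While $|\theta|\le1$, the inner integrand is nonnegative, and it is at
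least $1$ for $t''\ge2$. Hence $|\theta|\le C(|d|+\nu)=o(1)$ throughout.
Thus $\partial_t\ln|y|$ is bounded, and is at most $-0.6$ for $t\ge2$.
Therefore
\begin{equation}\label{yint}
 \sup_{[t,\ell]}|y|+\int_t^\ell|y|\,dt'\le C|y(t)| .
\end{equation}

Let $\tau=1/(\eps\sqrt K)$, so that $\tau\to\infty$ and $\gamma\tau\to0$.
Let $I$ be a $z$-interval of length at most $\tau$ in the range under
consideration, and let $y_I$, $b_I$ be the values of $y$, $b$ at its left
end. On $I$ we have $y=y_I(1+o(1))$ and $b=b_I+o(1)$. We show in step (iv)
that
\begin{equation}\label{window}
 \Bigl\|\int_Ie^{izA_1}\Pi F\,dz\Bigr\|_1=o(1)\,\eps\nu\tau|y_I| .
\end{equation}
Divide $[t/\gamma,\ell/\gamma]$ into intervals of length $\tau$ and at most
one shorter interval. Duhamel's formula for $iR_z=A_1R+\Pi F$, together
with (\ref{window}) and (\ref{yint}), gives $\|R\|_1=o(1)\nu|y|$. This
proves (\ref{cone}).

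\smallskip
(iv) \emph{Averaging.} Split $F=F_0+F_1+F_2$, where
\[
 F_0=-\tfrac{i\eps}2by^*\psi_1\psi_2,\qquad
 F_1=\sigma y\psi_1n-\tfrac{i\eps}2(y^*\psi_1s+b\psi_2R^*),\qquad
 F_2=\sigma nR-\tfrac{i\eps}2sR^* .
\]
The operator $A_1$ is invertible on $\psi_1^\perp$, and
$|\partial_z(by^*)|\le C\eps|y|$. After an integration by parts, $F_0$
contributes at most $C(\eps+\eps^2\tau)|y_I|\le C\eps|y_I|$ to
(\ref{window}). This is admissible because $\nu\tau=\sqrt K$.

By (\ref{str}), $\|F\|_1\le C\eps(|y|+\|R\|_{W^{1,4}})$. So
$\|R\|_{L^4_zW^{1,4}}\le C\nu|y_I|$ on each subinterval of $I$ of length at
most $1$. Hence $F_2$ contributes at most $C\eps\nu^2\tau|y_I|$, which is
also admissible.

In $F_1$ we may replace $y$ and $b$ by $y_I$ and $b_I$. It remains to apply
Lemma~2 to
\[
 g=s/\nu,\qquad g=R^*/(\nu|y_I|),\qquad g=n/(\eps\nu),
\]
which are all bounded in $H^1$. We move the origin of $z$ to the left end
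of $I$ and extend $g$ by zero to $[0,\tau]$. Take any sequence of
parameters, trial inputs and intervals with $K\to\infty$ and
$K^2\eps\to0$. Fix a positive eigenvalue $\lambda$ of $A_1$, and let a hat
denote a weak limit of $\tau^{-1}\int_Ie^{i\lambda z}(\cdot)\,dz$ along a
subsequence. We must show that $\hat g=0$. Since the sequence is arbitrary,
this gives (\ref{window}) uniformly.

In the first two cases, Eqs.~(\ref{sys}) and (\ref{Y}) give
$ig_z=\frac12A_2g+O(1/K)$ and $ig_z=-A_1g+O(1/K)$ in $L^2$. Averaging
produces boundary terms of size $O(1/\tau)$. In the limit,
$\frac12A_2\hat g=\lambda\hat g$ and $-A_1\hat g=\lambda\hat g$,
respectively. So $\hat g=0$, by (\ref{NR}) and by $A_1\ge0$.

In the third case we use the absence of localized oscillations of the
vortex. Collot, Germain and Pacherie~\cite{CGP} proved this for
square-integrable symmetric modes. Our limit is only known to have finite
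energy, so we give the argument in that setting. The function $h$ obeys
$ih_z+\D h=(n+\eps^2N)h$. On any compact range of $r>0$ we have
$|h|=1+O(\eps\nu)$ by (\ref{nbound}), so we may write
$\ln h=\eps\nu(\alpha+i\varphi)$ with real $\alpha$ and $\varphi$. The
bound $G\le C\eps^2\nu^2$ controls $\alpha$, $\alpha_r$ and $\varphi_r$ in
$L^2$ on that range. Uniformly in $z$, and locally in $L^1(dr)$,
\[
 g=2f^2\alpha+o(1),\qquad \alpha_z=-\D\varphi+o(1),\qquad
 \varphi_z=\D\alpha-2f^2\alpha+o(1).
\]
Differentiate the last equation in $r$, so that only $\varphi_r$ appears,
and average. With $B=\lambda^{-1}(\D\hat\alpha-2f^2\hat\alpha)$, the limit
satisfies on $(0,\infty)$
\begin{equation}\label{bog}
 \D\hat\alpha=2f^2\hat\alpha+\lambda B,\qquad \D B=\lambda\hat\alpha,\qquad
 \|f\hat\alpha_r\|+\|f^2\hat\alpha\|<\infty .
\end{equation}
The last property follows from the bound on $G$ by lower semicontinuity.

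The vector $Z=\sqrt r f\,(\hat\alpha,B)$ solves
\[
 Z_{rr}=\left[\begin{pmatrix}2&\lambda\\ \lambda&0\end{pmatrix}
 +O(r^{-2})\right]Z .
\]
The constant matrix has eigenvalues $\mu_\pm=1\pm\sqrt{1+\lambda^2}$, with
$\mu_-<0<\mu_+$, and eigenvectors $(\mu_\pm,\lambda)$. The perturbation is
integrable at infinity. By Levinson's theorem~\cite{CL}, there is a basis
of solutions asymptotic, together with their derivatives, to the four
exponential solutions of the unperturbed system. The first component of $Z$
is square integrable in $r$. So $Z$ is a multiple of the real solution
asymptotic to $e^{-\sqrt{\mu_+}\,r}(\mu_+,\lambda)$.

Suppose the multiple is nonzero, and normalize it to $1$. Then $\hat\alpha$
and $B$ are positive and decreasing at large $r$. By (\ref{bog}),
$rf^2\hat\alpha_r$ and $rf^2B_r$ increase with $r$ wherever both functions
are positive. Continuing inward, both functions therefore stay positive,
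and $rf^2\hat\alpha_r\le-c<0$ near $r=0$. This makes $\|f\hat\alpha_r\|$
infinite, contrary to (\ref{bog}). Hence $\hat g=2f^2\hat\alpha=0$, and
(\ref{window}) is proved.

\smallskip
(v) \emph{Matching.} Fix $K$ large and take $\eps$ small enough for the
preceding estimates to hold. By (\ref{cone}), the map
\[
 (q,d)\mapsto\bigl(R(0)/y(0),\ [d+\theta(0)]\bigr)
\]
sends $\mathcal B$ into itself, where $[\,\cdot\,]$ denotes the nearest
point of $[-d_0,d_0]$. The set $\mathcal B$ is closed and convex in
$L^2\times\mathbb R$. We check that the map is continuous and has
relatively compact range in this topology.

Any sequence in $\mathcal B$ has a subsequence along which $d_j$ converges
and $W_j(0)$ converges weakly in $H^1$. On $0\le t\le T$, the solutions
$(\xi_j,W_j,S_j)$ are bounded in $H^1$, and their $z$-derivatives are
bounded in $H^{-1}$. Functions in $H^1$ with our symmetry embed compactly
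in $L^k$ for $2<k<\infty$. By the Arzel\`a--Ascoli theorem and uniqueness,
the solutions converge in $C_zL^k$ to the solution with the limiting input.
Hence $a_j$ and $b_j$ converge uniformly, and $\ell_j$ and
$\Theta_j(\ell_j)$ converge.

Extend $Y_j$ to $[0,T]$ by Eq.~(\ref{Y}). These functions are bounded in
$H^1$ and equicontinuous in $L^2$, and
\[
 \bigl|\partial_z\|Y_j-Y_k\|\bigr|\le C\|S_j\|_{L^\infty}\|Y_j-Y_k\|
 +C_{T,\eps}\bigl(\|n_j-n_k\|_{L^4}+\|S_j-S_k\|_{L^4}\bigr).
\]
The Strichartz inequality bounds $S_j$ in $L^4_zL^\infty$. So $Y_j(0)$
converges in $L^2$, to the value given by the limiting problem (\ref{Y}).
Also $|y_j(0)|\ge1/C$ by (\ref{yint}). This proves both properties, and
Schauder's theorem provides a fixed point.

At $d=\pm d_0=\pm K\nu$, Eq.~(\ref{theta}) shows that $\theta(0)$ has the
sign opposite to $d$. The fixed point therefore has $|d|<d_0$ and
$\theta(0)=0$. Then $y(0)$ is real, and $Y(0)=y(0)(\psi_1+q)$ is a real
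multiple of $W(0)$. Both $Y$ and $W$ solve the same real-linear equation,
so they are proportional for all $z$. Moreover, (\ref{theta}) with
$\theta(0)=0$ forces $d=O(\nu)$, and hence $\theta=O(\nu)$. From
(\ref{cone}) and (\ref{polar}),
\begin{equation}\label{fixed}
 \|p\|_1\le\nu|a|,\qquad \partial_t\ln|a|=-|b|+O(\nu)
 \quad\text{on }[0,\ell].
\end{equation}
Thus $e^{t/2}|a|$ decreases on $[2,\ell]$, and $m(\ell)<1.2$. If $\ell<T$,
then $\chi(m)=1$ on an interval longer than $[0,\ell]$, contradicting the
definition of $\ell$. So $\ell=T$.

\smallskip
(vi) \emph{Infinite distance.} Let $\Lambda=\ln(|a|\cosh t)$. Then
$\Lambda(0)=O(\nu^2)$ and $\dot\Lambda=\tanh t-|b|+O(\nu)$. On $[0,2]$,
Eqs.~(\ref{ode}) with $d=O(\nu)$ give $|b|=\tanh t+O(\nu)$. On $[2,T]$ we
have $\tanh t+|b|\ge1$, so (\ref{small}) and (\ref{adecay}) give
\[
 \bigl|\tanh t-|b|\bigr|\le\bigl||a|^2-\sech^2t\bigr|+C\nu^2
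 \le8e^{-t}|\Lambda|+C\nu^2 .
\]
By Gronwall's inequality, uniformly in $T$,
\begin{equation}\label{Lambda}
 |\Lambda(t)|\le C(\nu^2+\nu t).
\end{equation}

Now let $T\to\infty$ along a sequence for which $d$ converges and $W(0)$
converges weakly. As in step (v), the solutions converge on bounded
intervals. The limit satisfies (\ref{adecay}), (\ref{small}),
(\ref{Lambda}) and $\|p\|_1\le\nu|a|$ for all $z\ge0$.

No input power is lost in the weak limit. Indeed, every solution obeys
\[
 \|W(0)\|^2=\|W(z)\|^2+\eps\int_0^z\re\int SW^{*2}\,dz' .
\]
The last term passes to the limit by convergence in $C_zL^3$. The term
$\|W(z)\|^2$ is at most $5e^{-\gamma z}$, both along the sequence and in
the limit. Letting $z\to\infty$ shows that the limit has $\|W(0)\|=1$.

Finally, $1-\eta=\|W\|^2=|a|^2(1+O(\nu^2))$. Since $\nu=K\sqrt P$ with $K$
fixed, (\ref{Lambda}) gives Eq.~(\ref{law}). The remaining statements
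follow from (\ref{small}), $d=O(\nu)$ and $\|W(0)-\psi_1\|_1\le C\nu$.\eop

We next remove the vortex. For Gaussian beams and an undepleted pump, Boyd
and Kleinman~\cite{BK} found that the best bulk efficiency is proportional
to power times length. The following bound has the same form, but covers
every beam and includes depletion.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $u\equiv0$ and $v(0)=0$. For
every $\beta$ and every pump $w_0\in H^1$ of power $P$, radial or not,
$\eta(z)\le Pz/10$ whenever $0\le Pz\le1$.}\medskip

\emph{Proof.} The sharp Strichartz inequality~\cite{Foschi,HZ} states that
$\|e^{iz\Delta}g\|_{L^4(\mathbb R^3)}\le2^{-1/2}\|g\|$. By scaling, the
constant for $e^{iz(\Delta-\beta)/2}$ is $2^{-1/4}$. Let $\Omega_w$ and
$\Omega_v$ be the norms of $w$ and $v$ in $L^4([0,z]\times\mathbb R^2)$.
Duhamel's formula and the Minkowski and H\"older inequalities give
\[
 \|v(z)\|\le\tfrac14\sqrt z\,\Omega_w^2,\qquad
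 \Omega_v\le2^{-9/4}\sqrt z\,\Omega_w^2,\qquad
 \Omega_w\le2^{-1/2}\bigl(\sqrt P+\sqrt z\,\Omega_w\Omega_v\bigr).
\]
So $X=\Omega_w\sqrt{2/P}$ satisfies $X\le1+2^{-15/4}PzX^3$. For $Pz\le1$
this excludes $X=1.1$. Since $X$ is continuous in $z$ and starts at $0$, we
have $X<1.1$. Hence $\eta\le X^4Pz/16\le Pz/10$.\eop

The two theorems quantify the enhancement observed in Ref.~\cite{SCOK}. At
$z=1/\gamma$ the guided beam has $\eta=\tanh^2 1+O(\sqrt P)$, while every
vortex-free beam has $\eta\le\sqrt P/(5\kappa)$. For small $P$ the gain
exceeds $2.8\,\kappa/\sqrt P$, and is therefore unbounded. At $z=1/P$ every
vortex-free beam still has at least $90\%$ of its power in the fundamental.
The guided beam retains a fraction of at most $C\exp(-\kappa/\sqrt P)$.

For an experiment at low power, the working point is $\beta_0$, which by
Lemma~1 differs from bulk phase matching when $\sigma=2$ and $\rho=8$. The
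pump is very close to the guided mode, since its correction carries only a
fraction $O(P)$ of the power. Even the uncorrected input $\sqrt P\,\psi_1$
at $\beta=\beta_0$ gives $\eta(t/\gamma)\to\tanh^2t$ for each fixed $t$ as
$P\to0$, by step (i). Theorem~1 assumes an infinite vortex background, and
its proof does not give a numerical value of $P_0$. As for plane waves, the
input is tuned, and we do not claim that the absence of back-conversion
survives perturbations.

In conclusion, a vortex-induced waveguide supports exactly complete SHG at
every sufficiently low power. The classical tanh--sech solution persists in
the presence of diffraction, higher modes, radiation and the response of
the vortex, once the pump and the mismatch receive corrections of order
$P$. The conversion length is of order $P^{-1/2}$, whereas any beam without
the vortex needs a length of order at least $P^{-1}$.

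\end{document}
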